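\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sep}{\langle\alpha,\beta\rangle}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sper}{Sper}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hermitian Determinants and the Pierce--Birkhoff Problem]{Hermitian
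Determinants and the Pierce--Birkhoff Problem in Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pierce--Birkhoff conjecture asks whether every continuous piecewise
polynomial function is a maximum of minima of polynomials. In three
variables it is open even for functions with two pieces, where it is
known as the separation conjecture. We prove the separation conjecture
in three variables whenever the two families of components involved can
be told apart by the sign of a polynomial, with no restriction on
degrees or singularities. We also prove it for arbitrary families of
components, provided that the singularities of the wall are isolated and
their links are rational homology spheres. The proof constructs local
Hermitian determinantal representations with prescribed signature. We
determine exactly when such representations exist. The general case of
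the conjecture remains open.
\end{abstract}

\maketitle

\section*{Introduction}

A function $f\colon\R^n\to\R$ is \emph{piecewise polynomial} if $\R^n$
is covered by finitely many closed semialgebraic sets, on each of which
$f$ agrees with a polynomial. The obvious examples are the
\emph{sup-inf definable} functions
\[
f=\max_i\min_j h_{ij},
\]
formed from finitely many polynomials $h_{ij}$. The Pierce--Birkhoff
conjecture \cite{bp,hi} says that there are no others. It is true for
$n\le2$ and was recently disproved in higher dimensions. The case $n=3$
is open.

The first case to consider is that of two pieces. Let $g$ be a
polynomial, and write
\[
\{g>0\}=U\sqcup U',
\]
where $U$ and $U'$ are unions of connected components. Then $g\cdot1_U$
is piecewise polynomial, and every function with two pieces is a
polynomial plus a difference of two functions of this kind. The
\emph{separation conjecture} is equivalent to the statement that
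$g\cdot 1_U$ is always sup-inf definable \cite[Prop.~1.5]{lmss1}. A proof
has to overcome two difficulties:
\begin{enumerate}
\item There may be no polynomial that is positive on $U$ and negative on
  $U'$.
\item If there is such a polynomial $p$, it may be far smaller than $g$
  on $U$, so that the natural candidate $\max(0,\min(g,p))$ fails.
\end{enumerate}
The second difficulty is what distinguishes the problem from that of
describing $U$ by sign conditions. Near a singular point of the
\emph{wall} $\{g=0\}$, the polynomial $p$ can vanish to arbitrarily high
order compared with $g$, and no multiple of $p$ does better. We remove
this difficulty completely in three variables.

\begin{theorem*}
Let $g\in\R[x,y,z]$ and $\{g>0\}=U\sqcup U'$ as above. Then $g\cdot1_U$
is sup-inf definable in each of the following cases.
\begin{enumerate}
\item[(a)] Some polynomial is positive on $U$ and negative on $U'$.
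\item[(b)] Every real singular point of the complex surface $g=0$ is an
  isolated singularity whose link is a rational homology sphere.
\end{enumerate}
\end{theorem*}

\noindent Both hypotheses are only needed locally, and they can be
mixed; see Thm.~\ref{thm:main}. In case (b), with $g$ irreducible, any
number of pieces is allowed (Cor.~\ref{cor:wall}). These results fall
short of the full separation conjecture in three variables, since the
first difficulty is overcome only under hypothesis (b).

The idea is to replace $p$ by the minors of a Hermitian matrix with
determinant $g$. By Laplace expansion, these minors cannot all be much
smaller than $g$, and their signs determine the signature of the matrix.
In Section~\ref{sec:inertia} we deduce, in any number of variables, that
$g\cdot 1_U$ is sup-inf definable if the signature distinguishes $U$
from $U'$. In Section~\ref{sec:detrep} we construct such a matrix near
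an isolated surface singularity, from a trace form twisted by $p$
(Thm.~\ref{thm:detrep}). Only the sign of $p$ survives in this
construction, and its order of vanishing is absorbed into the choice of
a module. Section~\ref{sec:pb} contains the proof of the theorem, and an
example that shows where the method stops.

The construction has well-known relatives for curves. The signature of a
trace form was computed by Hermite. Hermitian determinantal
representations of smooth real plane curves, and their signs along the
ovals, were classified by Vinnikov \cite{vin}. The passage from a
unimodular trace form on a fractional ideal to a symmetric matrix with
given characteristic polynomial was used by Bender \cite{ben} and
Hanselka \cite{han}. Writing the divisor of a real function as
$D+\overline D$ goes back to Witt \cite{witt}. We carry these ideas over
to singular surface germs and connect them with separating ideals.

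\section*{Known results}

\begin{itemize}
\item The Pierce--Birkhoff conjecture holds for $n=2$, by Mah\'e
  \cite{mahe1}. This was extended to smooth affine surfaces by Wagner
  \cite{wag}, and to regular rings of dimension two by Lucas, Madden,
  Schaub and Spivakovsky \cite{lmss2}.
\item Lai, Lim and Ren \cite{llr} have disproved the conjecture. They
  describe a piecewise quadratic counterexample in $30$ variables and
  report formally verified counterexamples in as few as five.
\item For $n=3$, Mah\'e \cite{mahe2} obtained a sup-inf representation
  outside arbitrarily small neighborhoods of finitely many points. Our
  results concern exactly the behavior at such points.
\item Madden \cite{mad} reduced the conjecture to a condition on pairs
  of points $\alpha,\beta$ of the real spectrum, recalled below. The
  condition is known for monomial points \cite{lmss1}. Lucas, Schaub and
  Spivakovsky \cite{lss1} verified it when the separating ideal has
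  height at most two, and in dimension three for pairs of complexity at
  most one.
\item For two pieces, the same authors \cite{lss2} treated pairs that
  are in good position with respect to $g$. Our hypotheses concern only
  $g$ and $U$, and we place no condition on the pair $\alpha,\beta$.
\end{itemize}

\section{Signatures and separating ideals}\label{sec:inertia}

In this section we show that a change in the signature of a Hermitian
matrix polynomial is always witnessed by a polynomial that is at least
as large as the determinant. The number of variables is arbitrary.

Let $\xi=(\xi_1,\dots,\xi_n)$. We regard $\alpha\in\Sper\R[\xi]$ as a
point with coordinates in a real closed field $R(\alpha)\supseteq\R$.
By the Tarski--Seidenberg principle, an inclusion between semialgebraic
subsets of $\R^n$ remains true for such points; see \cite{bcr}. A
polynomial $h$ \emph{changes sign} between $\alpha$ and $\beta$ if
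$h(\alpha)\ge0\ge h(\beta)$ or $h(\alpha)\le0\le h(\beta)$. These
polynomials generate the \emph{separating ideal} $\sep$. For a piecewise
polynomial function $f$, let $f_\alpha$ denote the polynomial belonging
to any piece that contains $\alpha$. We use the following facts. Parts
(1) and (2) are due to Madden \cite{mad}, and part (3) is proved in
\cite[\S3]{lss1}.

\begin{theorem}\label{thm:madden}
Let $f$ be piecewise polynomial on $\R^n$.
\begin{enumerate}
\item The function $f$ is sup-inf definable if and only if
  $f_\alpha-f_\beta\in\sep$ for all $\alpha,\beta\in\Sper\R[\xi]$.
\item If $\sep$ is a proper ideal, then its radical is the support of a
  common specialization of $\alpha$ and $\beta$.
\item If this radical has height at most two, then
  $f_\alpha-f_\beta\in\sep$.\qed
\end{enumerate}
\end{theorem}

The next property is also from \cite{mad}. We include the short proof.

\begin{lemma}\label{lem:convex}
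If $h\in\sep$ and $|g(\alpha)|\le|h(\alpha)|$, then $g\in\sep$. The same
holds with $\beta$ in place of $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $g$ does not change sign, say $g(\alpha)>0$ and
$g(\beta)>0$. Write $h=\sum a_jh_j$ with
$h_j(\alpha)\ge0\ge h_j(\beta)$, and put $h'=\sum(1+a_j^2)h_j$. Then
$h'(\alpha)\ge g(\alpha)$ and $h'(\beta)\le0$. So $h'$ and $h'-g$ both
change sign.
\end{proof}

The \emph{signature} $\sig H$ of a Hermitian matrix $H$ is the number of
positive eigenvalues minus the number of negative ones. By Jacobi's
rule, it is determined by the signs of the leading principal minors, if
these are all nonzero.

\begin{lemma}\label{lem:minors}
Let $R\supseteq\R$ be real closed, and let $H$ be an invertible
Hermitian $d\times d$ matrix over $R[i]$. Let $\mu_k$ be the largest
absolute value of a $k\times k$ minor of $H$. Then there are
$T\in{\rm GL}_d(\C)$ and a real number $c>0$ such that the leading
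principal minors $\Delta_k$ of $T^*HT$ satisfy
\[
|\Delta_k|\ge c\,\mu_k\qquad(k=1,\dots,d).
\]
\end{lemma}

\begin{proof}
We have $\mu_k>0$, since $H$ is invertible. The entries of the compound
matrix $\mu_k^{-1}\bigwedge^kH$ have absolute value at most $1$, so each
of them is infinitely close to a unique complex number. These numbers
form a Hermitian matrix $H_k$, which is nonzero because one of its
entries has absolute value $1$.

For a complex matrix $T$, let $\omega_k(T)$ be the exterior product of
its first $k$ columns. By the Cauchy--Binet formula, $\Delta_k/\mu_k$ is
infinitely close to
\[
\omega_k(T)^*\,H_k\,\omega_k(T).
\]
This is a polynomial in the real and imaginary parts of $T$, and we
claim that it is nonzero. Otherwise the complex polynomial
$\omega_k(T')^{t}H_k\,\omega_k(T)$ vanishes whenever $T'=\overline T$,
and hence identically. Since decomposable vectors span
$\bigwedge^k\C^d$, this would give $H_k=0$. It remains to choose an
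invertible $T$ at which none of these $d$ polynomials vanishes.
\end{proof}

By a \emph{Hermitian matrix polynomial} we mean a polynomial in $\xi$
whose coefficients are complex Hermitian matrices. Its principal minors
lie in $\R[\xi]$.

\begin{theorem}\label{thm:inertia}
Let $A$ be a Hermitian matrix polynomial. If
$\sig A(\alpha)\neq\sig A(\beta)$, then $\det A\in\sep$.
\end{theorem}

\begin{proof}
If $\det A(\alpha)=0$, then $\det A$ changes sign. Otherwise choose $T$
and $c$ for $H=A(\alpha)$ as in Lemma~\ref{lem:minors}. Since $T$ is
constant, the leading principal minors $\Delta_k$ of $T^*AT$ are real
polynomials. If none of them changed sign, the two signatures would
agree by Jacobi's rule. So $\Delta_k\in\sep$ for some $k$.

Put $w=\sum_m(1+m\overline m)\in\R[\xi]$, where $m$ runs through the
minors of $A$ of size $d-k$, and $d$ is the size of $A$. Laplace
expansion along $k$ rows gives
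\[
|\det A(\alpha)|\le\mu_k\,w(\alpha)\le|c^{-1}(w\Delta_k)(\alpha)|.
\]
The claim follows from Lemma~\ref{lem:convex}.
\end{proof}

Together with Theorem~\ref{thm:madden}(1), this yields the following.

\begin{corollary}
Let $A$ be a Hermitian matrix polynomial in any number of variables, and
let $s\in\mathbb Z$. The function that equals $\det A$ where $\sig A=s$,
and zero elsewhere, is sup-inf definable.\qed
\end{corollary}

\section{Determinantal representations with prescribed signature}
\label{sec:detrep}

We now construct matrices to which the previous section can be applied.
Everything in this section takes place in a sufficiently small
neighborhood of the origin in $\R^3$.

\begin{setup}\label{setup}\mbox{}
\begin{itemize}
\item Let $\cO=\R\{x,y,z\}$ and $\cO_\C=\C\{x,y,z\}$ be the rings of
  convergent power series. A bar denotes conjugation of the
  coefficients.
\item Let $g\in\cO$ with $g(0)=0$ have \emph{at most an isolated
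  singularity}. This means that $g$ and its partial derivatives have no
  common complex zero near the origin, except possibly the origin.
\item Let $\{g>0\}=U\sqcup U'$ with $U$ and $U'$ open.
\item Let $Z$ be the set of real zeros of $g$ other than the origin. It
  is a smooth surface, possibly empty, and each of its points lies in
  the closure of exactly one of $U$ and $U'$. Put $\varepsilon=1$ in the
  first case and $\varepsilon=-1$ in the second. The function
  $\varepsilon$ is locally constant on $Z$.
\end{itemize}
\end{setup}

\begin{theorem}\label{thm:detrep}
In this situation, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $p\in\cO$, not divisible by $g$, with
  $\varepsilon p\ge0$ on $Z$.
\item[(ii)] There are a Hermitian matrix $A$ over $\cO_\C$ and an
  integer $s$ such that $\det A$ is a unit times $g$ and
  \[
  \sig A=s+2\,(1_U-1_{U'})\quad\text{on }\{g\neq0\}.
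  \]
\end{enumerate}
The size of $A$ can be taken to be the multiplicity of $g$ at the
origin.
\end{theorem}

Let $d$ be this multiplicity. After a real linear change of coordinates,
Weierstrass preparation gives $g=eP$. Here $e\in\cO$ satisfies $e(0)>0$,
and $P$ or $-P$ is a Weierstrass polynomial of degree $d$ in $z$. Put
\[
B=\C\{x,y\},\qquad S=\cO_\C/(g)=B[z]/(P),
\]
and let $\theta$ be the class of $z$ in $S$. The local ring $S$ is
Cohen--Macaulay of dimension two and regular in codimension one. By
Serre's criterion, it is a normal domain. Let $L$ be its field of
fractions, and let $\Tr$ be the trace from $L$ to the field of fractions
of $B$. Conjugation acts on $L$ and on the Weil divisors of $S$, and it
commutes with $\Tr$. We write $P_z$ for $\partial P/\partial z$.

\begin{lemma}\label{lem:divisor}
If $p$ is as in {\rm(i)}, then $\dv(p)=D+\overline D$ for some Weil
divisor $D$ of $S$.
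\end{lemma}

\begin{proof}
The divisor of $p$ is invariant under conjugation. So we have to show
that $p$ has even order $m$ along each irreducible curve germ $C$ with
$C=\overline C$. Conjugation lifts to an antiholomorphic involution of
the normalization of $C$, which is a disc, and this involution fixes an
arc through the center. Hence $C$ contains points of $Z$ arbitrarily
close to the origin. At such a point, $C$ is smooth and no other
component of $\dv(p)$ passes through it. There are thus real analytic
coordinates $(t_1,t_2)$ on $Z$ in which $p$ is a unit times $t_1^m$.
Since $\varepsilon$ is locally constant and $\varepsilon p\ge0$, the
exponent $m$ is even.
\end{proof}

\begin{lemma}\label{lem:unimodular}
The $S$-module $M=\{v\in L^\times\mid \dv(v)+D\ge0\}\cup\{0\}$ is free
of rank $d$ over $B$, and
\[
(v,w)\longmapsto\Tr\Bigl(\frac{p\,\overline v\,w}{P_z}\Bigr)
\]
is a $B$-valued Hermitian form on $M$ whose Gram matrix is invertible
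over $B$.
\end{lemma}

\begin{proof}
The module $M$ is reflexive of rank one over the two-dimensional normal
local ring $S$, so it has depth two. Since $S$ is finite over the
regular local ring $B$, the Auslander--Buchsbaum formula shows that $M$
is free over $B$. Its rank is $d$.

By Euler's formula for the different, an element $u\in L$ satisfies
$\Tr(uS/P_z)\subseteq B$ if and only if $u\in S$. Since $M$ is an
$S$-module, the $B$-linear maps $M\to B$ are therefore exactly the maps
$w\mapsto\Tr(uw/P_z)$ with $uM\subseteq S$, and $u$ is unique. For
$u\neq0$, the condition $uM\subseteq S$ means $\dv(u)\ge D$. By
Lemma~\ref{lem:divisor}, this is the same as
$\dv(u/p)+\overline D\ge0$, that is, $u\in p\overline M$. So the form
identifies $\overline M$ with the dual of $M$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detrep}]
Assume (i). Choose a basis $v_1,\dots,v_d$ of $M$ over $B$, let $H$ be
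the Gram matrix from Lemma~\ref{lem:unimodular}, and let $\Theta$ be the
matrix of multiplication by $\theta$. Both have entries in $B$, and
\[
H\Theta=\bigl(\Tr(p\,\theta\,\overline{v_j}\,v_k/P_z)\bigr)_{j,k}
\]
is Hermitian. We define
\[
A=H\,(zI-\Theta).
\]
This matrix is Hermitian, and $\det A=\pm\det H\cdot P$ is a unit times
$g$.

To compute its signature, fix a small $\eta>0$. Then choose a disc
$\Omega$ around the origin of $\R^2$, so small that all complex roots
$\zeta$ of $P(x,y,\cdot)$ satisfy $|\zeta|<\eta$ for $(x,y)\in\Omega$.
Over the field of fractions of $B$, we can pass from $v_1,\dots,v_d$ to
the basis $1,\theta,\dots,\theta^{d-1}$. After shrinking $\Omega$, there
is a dense subset $\Omega_0\subseteq\Omega$ on which this base change is
defined and invertible, the roots $\zeta$ are distinct, and
$p(x,y,\zeta)\neq0$ for each of them. For $(x,y)\in\Omega_0$ and real
$z$, the matrix $A(x,y,z)$ is thus congruent to the real Hankel matrix
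\[
\Bigl(\sum_\zeta c_\zeta\,\zeta^{j+k}\Bigr)_{j,k=0,\dots,d-1},\qquad
c_\zeta=\frac{p(x,y,\zeta)}{P_z(x,y,\zeta)}\,(z-\zeta).
\]
The corresponding quadratic form is
$\sum_\zeta c_\zeta(\sum_jt_j\zeta^j)^2$. The $d$ linear forms in it
are independent, and each pair of conjugate roots contributes signature
zero. Hence
\[
\sig A(x,y,z)=\sum_{\zeta\in\R}\sgn c_\zeta .
\]

Now let $z$ increase through a real root $\zeta$. At $(x,y,\zeta)$ we
have $\sgn p=\varepsilon$, so $\sig A$ jumps by $2\varepsilon\sgn P_z$.
The function $1_U-1_{U'}$ jumps by $\varepsilon\sgn P_z$, since $g$ and
$P$ have the same sign. So
\[
\varphi=\sig A-2\,(1_U-1_{U'})
\]
takes only one value on the part of the segment
$\{(x,y)\}\times[-\eta,\eta]$ where $g\neq0$. On the other hand,
$\varphi$ is locally constant on $\{g\neq0\}$. It therefore has a
constant value $s$ on the connected set $\Omega\times\{\eta\}$. Since
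$\Omega_0$ is dense, $\varphi=s$ at all points of
$\Omega\times[-\eta,\eta]$ where $g\neq0$. This proves (ii).

Conversely, assume (ii) and write $\det A=ug$ with a unit $u$. If $Z$ is
empty near the origin, take $p=1$. Otherwise put
$p=u\cdot{\rm tr}(\adj A)$. At a point of $Z$, the differential of
$\det A$ is nonzero. So $A$ has exactly one zero eigenvalue there, and
${\rm tr}(\adj A)$ is the product of the others. On the side where
$g>0$, the small eigenvalue thus has the sign of $p$. By the signature
formula, this sign is $\varepsilon$.
\end{proof}

\begin{remark}
The number of variables is used in both lemmas. In
Lemma~\ref{lem:divisor}, it ensures that a prime divisor without real
points other than the origin splits over $\C$. In
Lemma~\ref{lem:unimodular}, it makes the reflexive module $M$ free over
$B$.
\end{remark}

\begin{example}
For $g=z^2-x^2-y^2$, the set $\{g>0\}$ consists of two open cones. If
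$U$ is the upper cone, we can take $p=z$, and if $U$ is the union of
both, we can take $p=1$. Matrices as in (ii) are
\[
\begin{pmatrix}z&x+iy\\x-iy&z\end{pmatrix}
\qquad\text{and}\qquad
-\begin{pmatrix}1&z\\z&x^2+y^2\end{pmatrix},
\]
with $s=0$ and $s=-2$, respectively.
\end{example}

For a large class of singularities, condition (i) is automatic. Recall
that a resolution of a normal complex surface singularity is called
\emph{good} if its exceptional curve has smooth components and normal
crossings. The link of the singularity is a rational homology sphere if
and only if, in one and hence in every good resolution, all these
components are rational and their dual graph is a tree; see
\cite{nem}. This includes smooth points and all rational singularities.

\begin{proposition}\label{prop:tree}
In Setup~\ref{setup}, assume that $g$ is a polynomial and that the link
of the complex surface $g=0$ at the origin is a rational homology
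sphere. Then condition {\rm(i)} holds, for every choice of $U$ and $U'$.
\end{proposition}

\begin{proof}
We may assume that $Z$ has points arbitrarily close to the origin. Let
$V$ be an irreducible affine neighborhood of the origin in the surface
$g=0$ that is smooth away from the origin. Choose a projective good
resolution $X\to V$, defined over $\R$, with exceptional curve $E$ over
the origin. The function $\varepsilon$ lifts to a locally constant
function on $N\setminus E(\R)$, where $N$ is a neighborhood of $E(\R)$
in the smooth surface $X(\R)$.

If a component of $E$ is defined over $\R$ and has real points, then
these form one circle, because the component is rational. All other
points of $E(\R)$ are crossings of two conjugate components, and they
are isolated in $E(\R)$. We regard the union of the circles as a graph,
whose vertices are their crossings. A circle without crossings counts as
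one edge. Call an edge \emph{odd} if $\varepsilon$ changes sign across
it. At every vertex, an even number of the four half-edges is odd.

We claim that on each circle either all edges are odd, or none is. Let
$a$ be a crossing of two circles $C$ and $C'$. The corresponding edge of
the dual tree divides the components of $E$ into two groups. Consider
the graph formed by the odd edges on the circles in the group of $C$.
Every vertex other than $a$ has even degree in it, and hence so does
$a$. Thus the two half-edges of $C$ at $a$ are both odd or both not odd,
which proves the claim.

Let $\Gamma$ be the sum of the components of $E$ whose circles are odd.
Choose rational functions $f_1,\dots,f_m$ without poles on $X(\R)$ that
generate the ideal of $\Gamma$ at every real point. One can take forms
of a large even degree generating this ideal sheaf in a projective
embedding, divided by a power of the sum of the squares of the
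coordinates. Put $F=(\sum f_j^2)^{1/2}$. Near any point of $N$ we have
$f_j=te_j$, where $t$ is a local equation of $\Gamma$ and
$\sum e_j^2>0$. By the choice of $\Gamma$, the function
$\varepsilon\sgn t$ does not change across any edge, so it is constant
near that point. The functions
\[
a_j=\varepsilon f_j/F
\]
therefore extend continuously to $N$. Let $K\subseteq N$ be a compact
neighborhood of $E(\R)$. By the Stone--Weierstrass theorem, there are
rational functions $b_j$ without poles on $X(\R)$ such that
$\sum(b_j-a_j)^2<1$ on $K$. For $q=\sum b_jf_j$, the Cauchy--Schwarz
inequality gives $|q-\varepsilon F|<F$ on $K\setminus E(\R)$. So
$\sgn q=\varepsilon$ there, and this set covers $Z$ near the origin.
Finally, write $q=q_1/q_2$ with real polynomials $q_1,q_2$ that do not
vanish identically on $V$, and take $p=q_1q_2$.
\end{proof}

\section{Piecewise polynomial functions in three variables}
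\label{sec:pb}

We now combine the two previous sections. Let $\fm=(x,y,z)$ be the ideal
of the origin in $\R[x,y,z]$.

\begin{proposition}\label{prop:local}
In Setup~\ref{setup}, assume that $g$ is a polynomial, that $U$ and $U'$
are semialgebraic, and that condition {\rm(i)} of
Theorem~\ref{thm:detrep} holds. Let $\alpha\in U$ and $\beta\in U'$ be
points of the real spectrum that specialize to the origin, and assume
that $\fm^\ell\subseteq\sep$ for some $\ell\ge1$. Then $g\in\sep$.
\end{proposition}

\begin{proof}
Suppose that $g\notin\sep$, and put $r=x^2+y^2+z^2$. Since
$r^\ell\in\sep$, Lemma~\ref{lem:convex} shows that both $\alpha$ and
$\beta$ lie in the set $W=\{g>r^\ell\}$.

Let $A$ be as in Theorem~\ref{thm:detrep}(ii), and let $\widetilde A$ be
its Taylor polynomial of degree $2\ell$. This is a Hermitian matrix
polynomial. By Cramer's rule, $\|A^{-1}\|=O(1/|g|)$ near the origin.
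Hence
\[
\|A^{-1}(\widetilde A-A)\|=O(r^{1/2})\quad\text{on }W.
\]
On the intersection of $W$ with a small ball, all matrices on the
segment from $A$ to $\widetilde A$ are therefore invertible, and
$|\det\widetilde A|\ge\frac12|\det A|$. On this set we obtain
\[
\sig\widetilde A=s+2\,(1_U-1_{U'})\qquad\text{and}\qquad
|g|\le C\,|\det\widetilde A|,
\]
for some real constant $C$. These statements are semialgebraic, and
$\alpha$ and $\beta$ lie in every ball around the origin. So both
statements hold at $\alpha$ and at $\beta$. The first gives
$\det\widetilde A\in\sep$, by Theorem~\ref{thm:inertia}. The second then
gives $g\in\sep$, by Lemma~\ref{lem:convex}, which is a contradiction.
\end{proof}

\noindent We can now prove the theorem from the introduction, in its
local form.

\begin{theorem}\label{thm:main}
Let $g\in\R[x,y,z]$ and $\{g>0\}=U\sqcup U'$, where $U$ and $U'$ are
unions of connected components. Assume that at each point
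$a\in\overline U\cap\overline{U'}$ one of the following holds.
\begin{enumerate}
\item[(a)] There is a real analytic function $p$ on a neighborhood of
  $a$ that is positive on $U$ and negative on $U'$.
\item[(b)] The polynomial $g$ has an isolated singularity at $a$, and
  the link of the complex surface $g=0$ at $a$ is a rational homology
  sphere.
\end{enumerate}
Then $g\cdot1_U$ is sup-inf definable.
\end{theorem}

\begin{proof}
The function equals $g$ on $\overline U$ and $0$ on $\R^3\setminus U$.
By Theorem~\ref{thm:madden}(1), we have to show that $g\in\sep$ whenever
$\alpha\in U$ and $\beta\notin U$. If $g(\beta)\le0$, then $g$ changes
sign. So we may assume $\beta\in U'$. By parts (2) and (3) of the same
theorem, we may also assume that $\alpha$ and $\beta$ specialize to one
point $a\in\R^3$, whose maximal ideal is the radical of $\sep$. Then
$a\in\overline U\cap\overline{U'}$, and in particular $g(a)=0$. We move
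$a$ to the origin and choose $\ell\ge1$ with $\fm^\ell\subseteq\sep$.

In case (b), the claim follows from Propositions~\ref{prop:tree}
and~\ref{prop:local}.

In case (a), suppose that $g\notin\sep$. For $c\in\C^3$ put
\[
g_c=g-\bigl(c_1x^{2\ell}+c_2y^{2\ell}+c_3z^{2\ell}\bigr).
\]
The three monomials have no common zero in $\C^3\setminus\{0\}$. By
Bertini's theorem, $g_c$ has at most an isolated singularity at the
origin, for all $c$ outside a proper algebraic subset. We fix such a $c$
with positive real entries, and put
\[
U_c=U\cap\{g_c>0\},\qquad U_c'=U'\cap\{g_c>0\}.
\]
Then $\{g_c>0\}=U_c\sqcup U_c'$. Since $g-g_c\in\sep$,
Lemma~\ref{lem:convex} shows that $g_c$ is positive at $\alpha$ and
$\beta$. So $\alpha\in U_c$ and $\beta\in U_c'$.

Every real zero of $g_c$ other than the origin lies in $U\cup U'$. Near
the origin, $p$ is therefore nonzero at these zeros, and its sign is the
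function $\varepsilon$ belonging to $U_c$ and $U_c'$. Such zeros exist
arbitrarily close to the origin, because a punctured ball is connected
and meets both $U_c$ and $U_c'$. So $g_c$ does not divide $p$, and
condition (i) holds for $g_c$. Proposition~\ref{prop:local} now gives
$g_c\in\sep$. Hence $g\in\sep$, a contradiction.
\end{proof}

\begin{corollary}
Let $g,p\in\R[x,y,z]$, and assume that $p$ has no zero in $\{g>0\}$.
Then $\sgn(p)\cdot\max(g,0)$ is sup-inf definable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\{g>0,\,p>0\}$ and to
$\{g>0,\,p<0\}$, and subtract. Here we use that the sup-inf definable
functions form a ring \cite{hi}.
\end{proof}

\begin{corollary}\label{cor:wall}
Let $g\in\R[x,y,z]$ be irreducible. Assume that every real singular
point of the complex surface $g=0$ is an isolated singularity whose link
is a rational homology sphere. Then every continuous function on $\R^3$
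that is polynomial on each connected component of $\{g\neq0\}$ is
sup-inf definable.
\end{corollary}

\begin{proof}
Let $f$ be such a function, and let $U_1,\dots,U_m$ be the components.
If the closures of two components meet in a set of dimension two, this
set is Zariski dense in the surface, so the two polynomials are
congruent modulo $g$. A semialgebraic set of dimension at most one does
not disconnect $\R^3$. Hence all the polynomials are congruent modulo
$g$, and
\[
f=h_0+\sum_{j=1}^m h_j\,g\,1_{U_j}
\]
for suitable polynomials $h_j$. A smooth point of the wall lies in the
closure of only one component of $\{g>0\}$, and of only one component of
$\{g<0\}$. So Theorem~\ref{thm:main}, applied to $g$ or $-g$, shows that
each $g\,1_{U_j}$ is sup-inf definable. The same then holds for $f$.
\end{proof}

\begin{example}
The matrices of Theorem~\ref{thm:detrep} do not always exist, so the
remaining cases of the separation conjecture need a further idea.
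Consider
\[
g=-z^2-(y^2-x)(y^2-2x)(y^2-3x),
\]
which is irreducible and homogeneous for the weights $(2,1,3)$. It has
an isolated singularity at the origin. The set $\{g>0\}$ has three
components: one on which $y^2<x$, and two on which $2x<y^2<3x$. The
involution $(x,y,z)\mapsto(x,-y,-z)$ preserves the first and
interchanges the other two. Let $U$ be the component with $2x<y^2<3x$
and $y>0$.

Suppose that $p$ satisfies (i). Let $p_0$ be its weighted homogeneous
part of lowest weight that is not divisible by $g$. By scaling,
$\varepsilon p_0\ge0$ on $Z$. The involution multiplies $p_0$ by $\pm1$.
If the sign is $+1$, then $p_0$ vanishes on the boundary of $U$. If it
is $-1$, then $p_0$ vanishes on the boundary of the first component. In
both cases $g$ divides $p_0$, a contradiction.

This is not a counterexample to the conjecture. On $U$ we have
$g\le y^4(y^2-2x)\le y^6$, and therefore
\[
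g\cdot1_U=\max\Bigl(0,\ \min\bigl(g,\ y^4(y^2-2x),\ y^5(1+y^2)\bigr)\Bigr).
\]
\end{example}

\end{document}
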